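\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\da}{\partial_\alpha}
\newcommand{\jb}{\langle\beta\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of Rayleigh-Taylor breakdown\\ for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez proved that an open set of stable $H^4$ interfaces turns over under the Muskat flow. We derive their theorem from one energy inequality, for periodic and asymptotically flat interfaces at once. The width of the strip of analyticity is taken to be a weighted time integral of the minimum of the Rayleigh-Taylor coefficient. The strip therefore cannot close until the interface has turned.
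\end{abstract}

\section{Introduction}

In the Muskat problem \cite{Muskat}, two incompressible fluids move through a porous medium according to Darcy's law. We consider fluids of equal viscosity in the plane, with density $\rho^1$ above the interface and $\rho^2>\rho^1$ below it. The interface is a curve
$$z(\al,t)=(\al,0)+u(\al,t),\qquad u(\cdot,t)\in H^4(\Omega;\R^2),$$
where $\Omega=\T=\R/2\pi\Z$ (periodic case) or $\Omega=\R$ (asymptotically flat case). With the other physical constants normalized, it obeys the contour equation \cite{DY,CCFGL}
\begin{equation}\label{muskat}
z_t(\al)=\frac{\rho^2-\rho^1}{2\pi}PV\int_\R\frac{z_1(\al)-z_1(\al-\be)}{|z(\al)-z(\al-\be)|^2}\big(\da z(\al)-\da z(\al-\be)\big)\,d\be .
\end{equation}
The curve satisfies the arc-chord condition if $|z(\al)-z(\al-\be)|\ge c|\be|$ for some $c>0$. It satisfies the Rayleigh-Taylor (R-T) condition if
$$\sigma(\al,t)=(\rho^2-\rho^1)\,\da z_1(\al,t)>0\quad\text{for all }\al .$$
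By rescaling time we may take $\rho^2-\rho^1=2$.

Under these two conditions the problem is locally well posed \cite{DY,ADY}, and the interface becomes analytic at once \cite{CCFGL,Matioc}. Graphs of slope less than one give global Lipschitz solutions \cite{ccgs}. When the densities are reversed, the problem is ill posed in Sobolev spaces \cite{DY}. For this reason a solution that crosses into the region $\sigma<0$ is sought, as in \cite{CCFGL}, among analytic curves. By a \emph{solution} on $[0,T]$ we mean a classical solution with $u\in C([0,T];H^4)$ that satisfies the arc-chord condition uniformly and is analytic for $t>0$. The last requirement means that, for each $\tau>0$, the functions $u(\cdot,t)$, $\tau\le t\le T$, extend holomorphically to a common strip, with bounded $H^4$ norms on its horizontal lines.

Our purpose is to give a short proof of the main theorem of \cite{CCFGL}.

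\begin{thm}\label{main}
Let $\Omega=\T$ or $\Omega=\R$. There is a nonempty open set of $H^4$ initial data, all satisfying the arc-chord and R-T conditions, with the following property. For each of them there is a time $T_1>0$ such that \eqref{muskat} has a unique solution on $[0,T_1]$, and $\sigma(\al,T_1)<0$ for all $\al$ in a nonempty open interval.
\end{thm}

The original proof, written out for $\Omega=\T$, has four stages. One estimate in a growing strip gives instant analyticity. A second, in a shrinking strip, keeps the solution analytic up to a vertical tangent. A Cauchy-Kowalewski theorem \cite{Nirenberg,Nishida} then produces an analytic turning solution, by solving forward and backward from a special curve. Finally, a stability estimate shows that $H^4$ perturbations of this solution also turn. Later constructions of turning waves, such as \cite{confined,BCG,CGZ}, likewise start from analytic data. Loss of smoothness after turning was proved in \cite{breakdown}, and the regularity of turned solutions is studied in \cite{Shi}.

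We replace the four stages by one. To leading order \eqref{muskat} is a transport equation with the diffusion $-a\la$, where $\la=(-\da^2)^{1/2}$ and $a=\da z_1/|\da z|^2$. Put $m(t)=\inf_\al a(\al,t)$. We show that the $H^4$ norm in the strip $|\Im\al|<h(t)$ stays under control if $h'\le m-Ah$, \emph{whatever the sign of $m$}. Here $A$ depends only on the $H^4$ and arc-chord bounds. So we choose
\begin{equation}\label{width}
h(t)=\int_0^te^{-A(t-s)}m(s)\,ds .
\end{equation}
This function can return to zero only after $m$ has been strictly negative. Hence each stable solution either turns, or lives for a time that does not depend on how small $\inf\sigma$ is initially. Close to a suitable curve with a vertical tangent, that time is long enough to force turning. No reference solution, backward evolution or Cauchy-Kowalewski theorem is needed.

The paper is organized as follows. Section 2 isolates the principal part of the equation. Section 3 proves the alternative just described. Section 4 constructs the curve with a vertical tangent and concludes.

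\begin{rem}\rm
Several ingredients are borrowed. The curve in Section 4, and the formula for its velocity, come from Section 5 of \cite{CCFGL}; the only change is that we do not have to make the curve analytic. Galerkin approximation in a strip, and shrinking the strip to absorb errors of size $O(h)$, appear in Section 4 of that paper. Conditions that combine the R-T coefficient with the speed of the boundary of the complex domain are used in \cite{breakdown,Shi}. The weight $e^{h\la}$ goes back to Foias and Temam \cite{FT}; our way of commuting it with a coefficient, and of fixing $h$ by an ODE, follows \cite{LO,KV}. What we add is the use of the single width \eqref{width} across the change of sign, and the resulting alternative. No result of these papers is assumed in the proof.
\end{rem}

\section{The contour equation in a strip}

\subsection{Notation}

Primes on functions of $\al$ denote $\da$. For $h\ge0$ and integers $s\geq 1$, set
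$$\|f\|_{0,h}=\|e^{h\la}f\|_{L^2(\Omega)},\qquad \|f\|_{s,h}^2=\|f\|_{0,h}^2+\|\da^sf\|_{0,h}^2 .$$
Let $X^s_h$ be the corresponding spaces, and $\langle\cdot,\cdot\rangle_h$ the real inner product of $X^0_h$. We take $\|\cdot\|_{s,0}$ as the norm of $H^s$. By Plancherel, elements of $X_h^s$ are holomorphic in $|\Im\al|<h$, and $\|f\|_{s,h}$ is comparable to $\sup_{|y|\le h}\|f(\cdot+iy)\|_{H^s}$, uniformly in $h$. Thus the Sobolev embedding and the product and chain rules, applied on horizontal lines, hold with constants independent of $h$. In particular,
$$\sup_{|\Im\al|\le h}|f|\le C\|f\|_{1,h},\qquad \|fg\|_{s,h}\le C\|f\|_{\max(s,1),h}\|g\|_{s,h}.$$

Write $\jb=1+|\be|$ and
$$D_\be f(\al)=\frac{f(\al)-f(\al-\be)}{\be}=\int_0^1f'(\al-\theta\be)\,d\theta .$$
The first expression for $|\be|\ge1$ and the second for $|\be|\le 1$ give
\begin{equation}\label{quot}
\|\pa_\be^jD_\be f\|_{s,h}\le C\jb^{-1}\|f\|_{s+j+1,h}.
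\end{equation}
The operator $\int_{-n}^nD_\be\,d\be$ has symbol $i\int_{-n}^n\be^{-1}\sin(\be\xi)\,d\be$, which is bounded uniformly in $n$ and tends to $i\pi\sgn\xi$. Hence $PV\int_\R D_\be f'\,d\be=-\pi\la f$, and \eqref{muskat} becomes
\begin{equation}\label{G}
u_t=G(u):=-\la u+\frac1\pi\int_\R k_\be\,D_\be u'\,d\be ,
\end{equation}
where
$$k_\be=\Psi(D_\be u),\qquad \Psi(p)=\frac{1+p_1}{Q(p)}-1,\qquad Q(p)=(1+p_1)^2+p_2^2 .$$

Fix $R\ge1$. From now on $C$ denotes constants that depend only on $R$. We call a real function $u$ \emph{$h$-admissible} if
$$\|u\|_{4,h}\le2R\qquad\text{and}\qquad|D_\be z(\al)|\ge\frac1{2R}\quad\text{for all }\al,\be\in\R .$$
For such $u$, both $D_\be u$ and $D_\be u'$ are bounded by $C$ in the strip, and $Q(D_\be u)\ge1/(4R^2)$ on the real axis. So there is $h_0=h_0(R)>0$ such that $|Q(D_\be u)|\ge1/(8R^2)$ in the whole strip whenever $h\le h_0$. We always assume $0\le h\le h_0$. At the values $p$ taken by $D_\be u$, each derivative of $\Psi$ is then bounded, and $|\Psi(p)|\le C|p|$. Therefore \eqref{quot} and the chain rule yield
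\begin{equation}\label{kernel}
\|\pa_\be^jD_\be u\|_{3-j,h}+\|\pa_\be^jk_\be\|_{3-j,h}\le C\jb^{-1},\qquad j=0,1,2 .
\end{equation}

\subsection{The principal part}

Define the real functions $a,b$ and the operator $L_u$ by
$$a=1+k_0=\frac{z_1'}{|z'|^2},\qquad b=\frac1\pi\int_0^\infty\frac{k_\be-k_{-\be}}{\be}\,d\be,\qquad L_uv=-a\la v+bv' .$$

\begin{lemma}\label{structure}
Let $u$ and $\tilde u$ be $h$-admissible. Then:
\begin{enumerate}
\item[(i)] $\|a-1\|_{2,h}+\|b\|_{2,h}+\|G(u)\|_{2,h}\le C$.
\item[(ii)] $\|G(u)-G(\tilde u)-L_u(u-\tilde u)\|_{0,h}\le C\|u-\tilde u\|_{0,h}$.
\item[(iii)] $\|\da^4G(u)-L_u\da^4u\|_{0,h}\le C$, if the Fourier transform of $u$ has bounded support.
\end{enumerate}
\end{lemma}

\noindent Proof: We omit $h$ from the norms. By \eqref{kernel}, $\|k_\be D_\be u'\|_2\le C\jb^{-2}$, and $\|k_\be-k_{-\be}\|_2\le C\min(\be,1/\be)$ for $\be>0$. This gives (i).

Both (ii) and (iii) follow from one linear estimate. Let $c_\be$ be matrix-valued functions with $\|c_\be\|_1+\|\pa_\be c_\be\|_1\le C\jb^{-1}$. We claim that, for $v\in X_h^2$,
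\begin{equation}\label{linear}
\Big\|-\la v+\frac1\pi\int_\R\big(k_\be D_\be v'+c_\be D_\be v\big)\,d\be-L_uv\Big\|_0\le C\|v\|_0 .
\end{equation}
For the term with $c_\be$, write
$$\int_\R c_\be D_\be v\,d\be=c_0\int_{-1}^1D_\be v\,d\be+\int_\R\big(c_\be-c_0\mathbf 1_{|\be|<1}\big)D_\be v\,d\be .$$
The first integral on the right is a bounded Fourier multiplier applied to $v$. In the second, $\|D_\be v\|_0\le2\|v\|_0/|\be|$, and the other factor has $X_h^1$ norm at most $C\min(|\be|,1/|\be|)$. Both terms are thus bounded by $C\|v\|_0$.

For the term with $k_\be$, put $r_\be=(k_\be-k_0)/\be=\int_0^1(\pa_\be k)_{\theta\be}\,d\theta$. By \eqref{kernel}, $\|r_\be\|_1\le C\jb^{-1}$ and $\|\pa_\be r_\be\|_1\le C\jb^{-2}$. We have
$$k_\be D_\be v'=k_0D_\be v'+r_\be v'+r_\be\,\pa_\be[v(\al-\be)] .$$
Integrate over $|\be|<n$, by parts in the last term, and let $n\to\infty$. The result is
$$\int_\R k_\be D_\be v'\,d\be=-\pi k_0\la v+\pi bv'-\int_\R(\pa_\be r_\be)\,v(\al-\be)\,d\be .$$
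The last integral has norm at most $C\|v\|_0$, and \eqref{linear} follows.

Now let $p=D_\be u$ and $\tilde p=D_\be\tilde u$. We can write $\Psi(p)-\Psi(\tilde p)=\Theta\cdot(p-\tilde p)$, where $\Theta$ is a vector of polynomials in $(p,\tilde p)$ divided by $Q(p)Q(\tilde p)$. With $v=u-\tilde u$,
$$\Psi(p)p'-\Psi(\tilde p)\tilde p'=k_\be D_\be v'+c_\be D_\be v,\qquad c_\be=\tilde p'\otimes\Theta .$$
By \eqref{kernel}, this $c_\be$ satisfies the hypothesis of \eqref{linear}. This proves (ii).

For (iii), take $v=\da^4u$. The Leibniz and chain rules give
$$\da^4\big(\Psi(p)p'\big)=k_\be D_\be v'+c_\be D_\be v+e_\be,\qquad c_\be=4k_\be'\,\mathrm{Id}+p'\otimes\nabla\Psi(p).$$
Each term of $e_\be$ is a derivative of $\Psi$ at $p$, multiplied by at least two factors among $p',p'',p'''$, whose orders add up to five. At most one factor is $p'''$, so $\|e_\be\|_0\le C\jb^{-2}$. Again $c_\be$ satisfies the hypothesis of \eqref{linear}, and (iii) follows.\fin

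\section{Existence past the loss of Rayleigh-Taylor}

In this section we prove the following alternative. Its point is that $T_0$ does not depend on a lower bound for $\sigma$.

\begin{thm}\label{alternative}
For each $R\geq 1$ there is $T_0>0$ with the following property. Let $0<T\le T_0$, and let $z^0=(\al,0)+u^0$ satisfy
\begin{equation}\label{data}
\|u^0\|_{H^4}\le R,\qquad|D_\be z^0|\ge1/R,
\end{equation}
and the R-T condition. Then, for some $T_1\in(0,T]$, there is a unique solution on $[0,T_1]$ with initial datum $z^0$. It is $0$-admissible at each time, and
$$T_1=T\qquad\text{or}\qquad\da z_1(\al,T_1)<0\ \text{ for some }\al .$$
\end{thm}

\subsection{The energy inequality}

Let $m(u)=\inf_{\al\in\R}a(\al)$. Since $a=\Re\,(z_1'+iz_2')^{-1}$, admissible functions satisfy
\begin{equation}\label{m}
|m(u)|\le2R,\qquad|m(u)-m(\tilde u)|\le4R^2\|u'-\tilde u'\|_{L^\infty}.
\end{equation}
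The R-T condition is equivalent to $m(u)>0$; on $\R$, note that $a\to1$ at infinity.

\begin{lemma}\label{garding}
There is $A=A(R)>0$ such that, for $h$-admissible $u$ and $v\in X^1_h$,
$$\langle L_uv,v\rangle_h\le\big(Ah-m(u)\big)\|\la^{1/2}v\|_{0,h}^2+A\|v\|_{0,h}^2 .$$
\end{lemma}

\noindent Proof: We may assume that $v$ is scalar. Put $V=e^{h\la}v$, and write $f=\int\hat f(\xi)e^{i\xi\al}d\xi$, where $d\xi$ is counting measure on $\Z$ if $\Omega=\T$. The quantities $\langle(a-1)\la v,v\rangle_h$ and $\langle bv',v\rangle_h$ are the real parts of
$$2\pi\iint\hat c(\xi-\eta)\,e^{h(|\xi|-|\eta|)}\ell(\eta)\,\hat V(\eta)\overline{\hat V(\xi)}\,d\eta\,d\xi,$$
with $c=a-1$, $\ell(\eta)=|\eta|$ in the first case, and $c=ib$, $\ell(\eta)=\eta$ in the second. We replace $e^{h(|\xi|-|\eta|)}\ell(\eta)$ by the real symmetric kernel
$$s=|\xi\eta|^{1/2}\qquad\text{or}\qquad s=\tfrac12(\sgn\xi+\sgn\eta)|\xi\eta|^{1/2},$$
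respectively. In both cases $s$ lies between $\ell(\xi)$ and $\ell(\eta)$, so $|\ell(\eta)-s|\le|\xi-\eta|$. Together with $|e^x-1|\le|x|e^{|x|}$, this gives
$$\big|e^{h(|\xi|-|\eta|)}\ell(\eta)-s\big|\le|\xi-\eta|\,e^{h|\xi-\eta|}\big(1+h|\xi|^{1/2}|\eta|^{1/2}\big).$$
Also $\int|\xi|e^{h|\xi|}|\hat c|\,d\xi\le C\|c\|_{2,h}\le C$, by Cauchy-Schwarz and Lemma \ref{structure}(i). By Young's inequality, the replacement therefore costs at most $C\|V\|_{L^2}^2+Ch\|\la^{1/2}V\|_{L^2}^2$.

After the replacement, the first integral equals $\int(a-1)|\la^{1/2}V|^2d\al$. The second is purely imaginary, because $b$ is real. Hence
$$\langle L_uv,v\rangle_h\le-\int a\,|\la^{1/2}V|^2d\al+C\|V\|_{L^2}^2+Ch\|\la^{1/2}V\|_{L^2}^2,$$
and it remains to use $a\ge m(u)$.\fin

Now let $h(t)$ be Lipschitz, and let $v(t)$ be Lipschitz with values in $X^1_{\max h}$. For almost every $t$,
$$\frac12\frac d{dt}\|v\|_{0,h}^2=h'\|\la^{1/2}v\|_{0,h}^2+\langle v_t,v\rangle_h .$$
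If, at such a time, $u$ is $h$-admissible and
\begin{equation}\label{speed}
h'\le m(u)-Ah,
\end{equation}
then Lemma \ref{garding} gives our energy inequality,
\begin{equation}\label{energy}
\frac12\frac d{dt}\|v\|_{0,h}^2\le A\|v\|_{0,h}^2+\langle v_t-L_uv,v\rangle_h .
\end{equation}
In particular, if $v=\pm(u-\tilde u)$ with $\tilde u$ also $h$-admissible, Lemma \ref{structure}(ii) gives
\begin{equation}\label{difference}
\frac d{dt}\|u-\tilde u\|_{0,h}^2\le C\|u-\tilde u\|_{0,h}^2+\big\|(u_t-G(u))-(\tilde u_t-G(\tilde u))\big\|_{0,h}^2 .
\end{equation}

\subsection{Proof of Theorem \ref{alternative}}

\emph{Approximation.} Let $\Pi_N$ be the Fourier projection onto $|\xi|\le N$. For large $N$, consider
$$\pa_tu_N=\Pi_NG(u_N),\quad u_N(0)=\Pi_Nu^0,\qquad h_N(t)=\int_0^te^{-A(t-s)}m(u_N(s))\,ds .$$
All our norms are equivalent on $\Pi_NL^2$. By Lemma \ref{structure}(i) and (ii), the vector field is bounded and Lipschitz on the $0$-admissible elements of this space. So Picard's theorem applies, and $u_N$ continues as long as it stays in the interior of that set. We take $N$ so large that $|D_\be z_N(0)|\ge3/(4R)$ and $m(u_N(0))\ge m(u^0)/2>0$.

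Let $[0,T_N]\subset[0,T]$ be the largest interval on which $u_N$ exists, $0\le h_N\le h_0$, and $u_N$ is $h_N$-admissible. Then $T_N>0$. On this interval \eqref{speed} holds with equality, and $\|\pa_tu_N\|_{2,h_N}\le C$. Apply \eqref{energy} to $v=\da^4u_N$. Since $\Pi_Nv=v$, we have $\langle v_t,v\rangle_{h_N}=\langle\da^4G(u_N),v\rangle_{h_N}$, so Lemma \ref{structure}(iii) bounds the right side by $C$. Lemma \ref{structure}(i) does the same for $v=u_N$. Using also \eqref{m}, we obtain on $[0,T_N]$
\begin{equation}\label{bounds}
\|u_N\|_{4,h_N}^2\le\|u^0\|_{H^4}^2+Ct,\qquad|D_\be z_N|\ge\frac3{4R}-Ct,\qquad h_N\le2Rt .
\end{equation}
Choose $T_0=T_0(R)$ so small that, for $t\le T_0$, these bounds are strictly better than the conditions of admissibility and $h_N\le h_0$. Then only the constraint $h_N\ge0$ can stop us before time $T$:
\begin{equation}\label{stop}
T_N=T\qquad\text{or}\qquad h_N(T_N)=0 .
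\end{equation}
Moreover $m(u_N(t))\ge m(u^0)/2-Ct$ by \eqref{m}, so $T_N$ is bounded below by a positive number independent of $N$. Pass to a subsequence with $T_N\to T_*\in(0,T]$, and extend $u_N$ and $h_N$ as constant in time after $T_N$.

\medskip\noindent\emph{Convergence.} For $N<N'$, apply \eqref{difference} to $u_N$ and $u_{N'}$ on their common interval $[0,\min(T_N,T_{N'})]$, with $h=\min(h_N,h_{N'})$. Both functions are $h$-admissible, and at almost every time \eqref{speed} holds for one of them. The last term in \eqref{difference} is at most $CN^{-4}$, by Lemma \ref{structure}(i). Since $h(0)=0$, Gronwall's lemma and the bound on the time derivatives give
$$\sup_{[0,T]}\|u_N-u_{N'}\|_{L^2}\le CN^{-2}+C|T_N-T_{N'}| .$$
By interpolation with \eqref{bounds}, $u_N$ converges in $C([0,T];H^3)$ to a $0$-admissible function $u$. By Lemma \ref{structure}, $G(u_N)\to G(u)$ uniformly in time in $L^2$, and hence in $C^1$. So $u$ solves \eqref{G} classically on $[0,T_*]$.

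On that interval, \eqref{m} shows that $h_N$ converges to the function $h\geq 0$ of \eqref{width}, with $m(s)=m(u(s))$. From Fatou's lemma and \eqref{stop},
\begin{equation}\label{limit}
\|u(t)\|_{4,h(t)}^2\le\|u^0\|_{H^4}^2+Ct,\qquad\text{and}\qquad T_*=T\ \text{ or }\ h(T_*)=0 .
\end{equation}

\noindent\emph{The alternative.} Recall that $m$ is continuous and $m(0)>0$. If $m\ge0$ on $[0,T_*]$, then $h>0$ on $(0,T_*]$ by \eqref{width}. Hence $T_*=T$, and we take $T_1=T$. Otherwise, let $t_0=\inf\{t:m(t)<0\}<T_*$. Then $h>0$ on $(0,t_0]$, and therefore on a slightly longer interval. In that interval we pick $T_1>t_0$ with $m(T_1)<0$.

In both cases $h>0$ on $(0,T_1]$. By \eqref{limit}, $u$ is analytic for $t>0$, and so it is continuous in $H^4$ there. At $t=0$, continuity in $H^4$ follows from weak continuity and the inequality in \eqref{limit}.

\medskip\noindent\emph{Uniqueness.} Suppose that two solutions $u,\tilde u$ with datum $u^0$ agree on $[0,t_1]$, where $0\le t_1<T_1$. It suffices to show that they agree a little longer. If $t_1=0$, enlarge $R$ so that both are $0$-admissible, and take $h\equiv0$. Then \eqref{speed} holds for small $t$, because $m(u^0)>0$. If $t_1>0$, both are $\ep$-admissible on $[t_1,T_1]$ for some large $R$ and small $\ep>0$, and hence Lipschitz in time with values in $X^2_\ep$. Then $h(t)=\ep-(2R+A\ep)(t-t_1)$ satisfies \eqref{speed} while it is positive. In either case \eqref{difference} and Gronwall's lemma give $u=\tilde u$ slightly beyond $t_1$.\fin

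\section{From a vertical tangent to an open set of turning data}

We need one curve with a vertical tangent at which the flow decreases $\da z_1$. The construction is that of \cite[Section 5]{CCFGL}.

\begin{lemma}\label{curve}
There is a smooth curve $z^*=(\al,0)+u^*$, with $u^*\in H^4(\Omega)$, that satisfies the arc-chord condition and
$$\da z_1^*\ge0,\qquad\da z_1^*(0)=0,\qquad\da G_1(u^*)(0)<0 .$$
\end{lemma}

\noindent Proof: We drop the asterisk. On $[-\pi,\pi]$, choose smooth odd functions $z_1,\phi,\psi$ such that:
\begin{enumerate}
\item[a.] $z_1'(0)=0$, $z_1'>0$ elsewhere, and $z_1(\al)=\al$ for $|\al|\ge2$;
\item[b.] $\phi'(0)>0$, $\phi>0$ on $(0,1)$, and $\phi=0$ on $[1,\pi]$;
\item[c.] $\psi>0$ on $(1,2)$, and $\psi=0$ on the rest of $[0,\pi]$.
\end{enumerate}
Set $z_2=M\phi-\psi$, with $M\ge1$ to be chosen. Extend $u=z-(\al,0)$ periodically if $\Omega=\T$, and by zero if $\Omega=\R$. Since $z_1$ is strictly increasing and $z'$ never vanishes, the continuous function $D_\be z(\al)$ has no zeros. It tends to $(1,0)$ as $(\al,\be)\to\infty$ in $\Omega\times\R$, so the arc-chord condition holds.

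Let $\Phi(x,y)=x/(x^2+y^2)$. We may differentiate \eqref{muskat} under the integral sign, because by Section 2 the truncated integrals converge in $H^2$. Using that $z$ is odd and $z_1'(0)=z_1''(0)=0$, we find that the derivative at $\al=0$ of the first component of the integrand is
$$-\nabla\Phi(z(\be))\cdot\big(z'(0)-z'(\be)\big)z_1'(\be)+\Phi(z(\be))z_1''(\be)
=\pa_\be\big[\Phi(z)z_1'\big]-z_2'(0)\,\pa_y\Phi(z)\,z_1' .$$
The function in square brackets is smooth and tends to zero at infinity, so it contributes nothing. The remaining term is even in $\be$. After summing over periods when $\Omega=\T$, we get
$$\da G_1(u)(0)=\frac{2z_2'(0)}\pi\int_0^2W(z(\be))\,z_1'(\be)\,d\be ,$$
where
$$W(x,y)=\frac{2xy}{(x^2+y^2)^2}\quad(\Omega=\R),\qquad W(x,y)=\frac{\sin x\,\sinh y}{2(\cosh y-\cos x)^2}\quad(\Omega=\T).$$
The second formula is minus the imaginary part of $\sum_n(w+2\pi n)^{-2}=1/(4\sin^2(w/2))$, with $w=x+iy$.

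In both cases, for $0<x\le2$, $W$ has the sign of $y$ and is at most a constant times $(x^2+y^2)^{-1}$ in absolute value. The integral over $(1,2)$ is therefore strictly negative, and it does not depend on $M$. The integral over $(0,1)$ is at most a constant times
$$\int_0^1\frac{z_1'}{z_1^2+M^2\phi^2}\,d\be .$$
This tends to zero as $M\to\infty$ by dominated convergence: the integrand is bounded for $M=1$, since $z_1'=O(\be^2)$ and $\phi'(0)>0$. As $z_2'(0)>0$, any large $M$ will do.\fin

\noindent Proof of Theorem \ref{main}: Let $u^*$ be as in Lemma \ref{curve}, and put $\lambda=-\da G_1(u^*)(0)>0$. Fix $R$ so that \eqref{data} holds on an $H^4$ neighborhood of $u^*$. For $0$-admissible $u$, Lemma \ref{structure} gives
$$\|G(u)-G(u^*)\|_{L^2}\le C\|u-u^*\|_{H^1},\qquad\|G(u)-G(u^*)\|_{H^2}\le C .$$
Since $\|f'\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4}$, there is $\ep>0$ such that, for $0$-admissible $u$,
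\begin{equation}\label{push}
\|u-u^*\|_{H^1}\le2\ep\quad\Longrightarrow\quad\da G_1(u)(0)\le-\lambda/2 .
\end{equation}
The solutions of Theorem \ref{alternative} satisfy $\|u(t)-u^0\|_{H^1}\le Ct$, by Lemma \ref{structure}(i). Fix $T\in(0,T_0]$ with $CT\le\ep$. Next, fix $\delta>0$ so small that $\|u^0-u^*\|_{H^4}<\delta$ implies \eqref{data} and
$$\|u^0-u^*\|_{H^1}\le\ep,\qquad\da z_1^0(0)<\lambda T/2 .$$
The set
$$\mathcal U=\big\{u^0:\ \|u^0-u^*\|_{H^4}<\delta,\ \ \inf_\al\da z_1^0>0\big\}$$
is open in $H^4$. It contains $(1-\theta)u^*$ for small $\theta>0$, because this curve has $\da z_1=\theta+(1-\theta)\da z_1^*\ge\theta$.

Take $u^0\in\mathcal U$ and apply Theorem \ref{alternative}. If $T_1<T$, then $\da z_1(\cdot,T_1)$ is negative somewhere. If $T_1=T$, then \eqref{push} applies on all of $[0,T]$, and
$$\da z_1(0,T)=\da z_1^0(0)+\int_0^T\da G_1(u(t))(0)\,dt<\frac{\lambda T}2-\frac{\lambda T}2=0 .$$
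In both cases the continuous function $\sigma(\cdot,T_1)$ is strictly negative on a nonempty open interval.\fin

\begin{rem}\rm
The theorem also gives an open set of graphs. Fix a smooth curve $z^0$ from $\mathcal U$. The map $f\mapsto(z_1^0-\al,\,f\circ z_1^0)$ is continuous from $H^4$ to $H^4$. The preimage of $\mathcal U$ is then a nonempty open set of functions $f\in H^4$ whose graphs turn over.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCG} L. Berselli, D. C\'ordoba and R. Granero-Belinch\'on. Local solvability and turning for the inhomogeneous Muskat problem. arXiv:1311.2194.

\bibitem{breakdown} \'A. Castro, D. C\'ordoba, C. Fefferman and F. Gancedo. Breakdown of smoothness for the Muskat problem. \emph{Arch. Ration. Mech. Anal.} 208 (2013), 805--909.

\bibitem{CCFGL} \'A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M. L\'opez-Fern\'andez. Rayleigh-Taylor breakdown for the Muskat problem with applications to water waves. \emph{Ann. of Math.} 175 (2012), 909--948. arXiv:1102.1902.

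\bibitem{ccgs} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain. On the global existence for the Muskat problem. \emph{J. Eur. Math. Soc.} 15 (2013), 201--227.

\bibitem{ADY} A. C\'ordoba, D. C\'ordoba and F. Gancedo. Interface evolution: the Hele-Shaw and Muskat problems. \emph{Ann. of Math.} 173 (2011), 477--542.

\bibitem{DY} D. C\'ordoba and F. Gancedo. Contour dynamics of incompressible 3-D fluids in a porous medium with different densities. \emph{Comm. Math. Phys.} 273 (2007), 445--471.

\bibitem{CGZ} D. C\'ordoba, J. G\'omez-Serrano and A. Zlato\v s. A note on stability shifting for the Muskat problem II: stable to unstable and back to stable. arXiv:1512.02564.

\bibitem{confined} D. C\'ordoba, R. Granero-Belinch\'on and R. Orive. The confined Muskat problem: differences with the deep water regime. arXiv:1209.1575.

\bibitem{FT} C. Foias and R. Temam. Gevrey class regularity for the solutions of the Navier-Stokes equations. \emph{J. Funct. Anal.} 87 (1989), 359--369.

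\bibitem{KV} I. Kukavica and V. Vicol. On the radius of analyticity of solutions to the three-dimensional Euler equations. \emph{Proc. Amer. Math. Soc.} 137 (2009), 669--677.

\bibitem{LO} C. D. Levermore and M. Oliver. Analyticity of solutions for a generalized Euler equation. \emph{J. Differential Equations} 133 (1997), 321--339.

\bibitem{Matioc} B.-V. Matioc. The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results. \emph{Anal. PDE} 12 (2019), 281--332.

\bibitem{Muskat} M. Muskat. Two fluid systems in porous media. The encroachment of water into an oil sand. \emph{Physics} 5 (1934), 250--264.

\bibitem{Nirenberg} L. Nirenberg. An abstract form of the nonlinear Cauchy-Kowalewski theorem. \emph{J. Differential Geometry} 6 (1972), 561--576.

\bibitem{Nishida} T. Nishida. A note on a theorem of Nirenberg. \emph{J. Differential Geometry} 12 (1977), 629--633.

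\bibitem{Shi} J. Shi. Regularity of solutions to the Muskat equation. arXiv:2211.11006.

\end{thebibliography}
\end{document}
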